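\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{{\tt index}}
\newcommand{\lk}{{\tt lk}}
\newcommand{\tors}{{\tt tors}}
\newcommand{\Sq}{\mathrm{Sq}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\title[Secondary invariants of the real index]{The secondary invariants of the real index\\ and their domains of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all natural $\R/\Z$-cohomology classes of a real family index with vanishing complexification, in all fiber dimensions. For each of these classes we find the smallest skeleton of the base on which the complexification has to vanish.

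The invariant of degree $4j-1$ constructed by Bunke and Schick in fiber dimension $6$ mod $8$ needs only the $2\alpha(j)$-skeleton instead of the $(4j-1)$-skeleton, where $\alpha(j)$ is the binary digit sum of $j$. This is optimal. In fiber dimensions $1$ and $2$ mod $8$ we find further invariants which are not ordinary characteristic classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{}
A bundle of closed $n$-dimensional spin manifolds over $B$, with a real twisting bundle and the usual metrics and connections, is a geometric family $\cE$. The index in $K^{-n}(B)$ of its Dirac operators is the complexification $x_\C$ of a real index $x=\ind_\R(\cE)\in KO^{-n}(B)$. If $x_\C$ vanishes, one can try to detect $x$ by secondary cohomology classes. It may be enough that $x_\C$ vanishes on the $(k-1)$-skeleton of $B$. We then write $x\in U^{-n}_k(B)$, and $x\in U^{-n}_\infty(B)$ means $x_\C=0$.

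\subsubsection{}
Using the eta forms of \cite{Bu1}, Bunke and Schick \cite{BS} construct natural homomorphisms
$$d^{-n}_{B,m}\colon U^{-n}_{m+1}(B)\to H^m(B,\R/\Z)\ ,\qquad m+n\equiv 1\ (4)\ .$$
Their main theorem \cite[Subsection 4.3]{BS} identifies these classes. For $m>0$ they vanish if $n\equiv 1,\dots,5\ (8)$, and they are ordinary characteristic classes of $x$ if $n\equiv 0,7\ (8)$. If $n\equiv 6\ (8)$ and $m=4j-1$, then the class is induced by $\frac12y_j$, where $y_j\in H^{4j-1}(Sp,\Z)$ is the primitive generator. It is not an ordinary characteristic class of $x$, so some hypothesis on $x_\C$ is needed.

This leaves two questions. How much of the hypothesis is needed? And are there other secondary classes, in particular in the dimensions where $d^{-n}_{B,m}$ vanishes? The purpose of this paper is to answer both.

\subsubsection{}
Let $\alpha(j)$ be the number of ones in the binary expansion of $j$. Theorem \ref{sharp} says that $d^{-6}_{B,4j-1}$ extends naturally from $U^{-6}_{4j}$ to $U^{-6}_k$ if and only if
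$$k>2\alpha(j)\ ,$$
and that it extends as a homomorphism if and only if $k>2\alpha(j-1)+2$.

Thus the dimension of the required skeleton is at most logarithmic in the degree. If $j$ is a power of two it is $2$, and in fact it suffices that the determinant line bundle has a square root. The extension has a formula in terms of the differential Chern classes of the family (Proposition \ref{analytic}).

\subsubsection{}
Theorem \ref{main} lists all natural transformations from $U^{-n}_\infty$ to $H^{>0}(\cdot,\R/\Z)$, and it decides for each of them and each $k$ whether it extends to $U_k^{-n}$. There are no non-zero ones for $n\equiv 3,4,5\ (8)$, and only ordinary characteristic classes for $n\equiv 0,7\ (8)$. For $n\equiv 6\ (8)$ the classes of Bunke and Schick lift to $\Z/2$-coefficients, and every transformation comes from a polynomial in these lifts.

For $n\equiv 1,2\ (8)$ there are infinitely many transformations which are not ordinary characteristic classes. They are given by linking products. For $n\equiv2\ (8)$ they occur in every odd degree $\ge3$, and the first of them detects a family of tori over $\RP^3$ (see \ref{tori}).

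\subsubsection{}
After \cite{BS}, Bunke \cite{Bu2} defined Chern classes in Deligne cohomology for all geometric families, without an assumption on the index. For $n\equiv6\ (8)$ these are in general not flat, so they do not by themselves extend $d^{-6}_{B,4j-1}$. For differential $KO$-theory we refer to Grady and Sati \cite{GS}. Rahm \cite{Ra} studies the complementary question of which characteristic classes of a real bundle depend only on its complexification.

The classification on $U_\infty^{-n}$ with $\Z/2$-coefficients follows quickly from Cartan's calculations \cite{Ca} (see also \cite{CS}), and so do the cases $n\equiv0,3,4,5,7\ (8)$. The substance of this paper is the case of $\R/\Z$-coefficients for $n\equiv1,2,6\ (8)$, and the dependence on $k$.

\subsubsection{}
Digit sums enter through the divisibility of Chern classes on connective covers of $BU$, a subject which goes back to Adams \cite{Ad}, Stong \cite{St} and Singer \cite{Si}. In the appendix we derive the version that we need from Stong's theorem. For one of the lower bounds we use the Koszul complex of Gugenheim and May \cite{GM}.

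\section{Secondary invariants}

\subsection{The functors $U^{-n}_k$}

\subsubsection{}
Our functors are defined on finite $CW$-complexes, which we may replace by homotopy equivalent compact manifolds with boundary. An infinite complex of finite type stands for a sufficiently large skeleton.

Coefficients are integral unless indicated. We write $\rho$ for reduction mod $2$, $l_*$ for the map induced by $\Z/2\subset\R/\Z$, and $\beta\colon H^m(\cdot,\R/\Z)\to H^{m+1}(\cdot)$ for the Bockstein operator. Then
$$\rho\beta l_*=\Sq^1\ ,\qquad l_*\Sq^1=0\ .$$
We often omit $\rho$. The loop homomorphism $\Omega\colon\tilde H^*(Z)\to H^{*-1}(\Omega Z)$ kills decomposable classes. If $P$ is the total space of a fibration induced from the path fibration of $Z$, and $\partial$ is the coboundary of the pair $(P,\Omega Z)$, then
\begin{equation}\label{trans}
q\in \tilde H^*(Z)\quad\text{pulls back to}\quad\pm\partial\Omega q\in H^*(P,\Omega Z)\ .
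\end{equation}

\subsubsection{}
Unlike \cite{BS} we index Chern classes in the usual way, so that $c_m$ has degree $2m$. The integral Newton class $m!\,\mathbf{ch}_m$ is denoted by $s_m$. We use the classes $v_m$ and $\xi_p$ introduced in \ref{witt} and \ref{test}.

Let $K_k^*(B)$ be the group of classes which vanish on the $(k-1)$-skeleton. This filtration is multiplicative. For $p\geq1$, the group $K^0_{2p-1}(B)=K^0_{2p}(B)$ consists of the classes which lift to the $(2p-1)$-connected cover $BU\langle2p\rangle$.

We identify $K^*$ with $K^{*+2}$ and write $r$ for realification in any degree. We have $r(x_\C)=2x$. If $n\equiv2\ (4)$ and $\xi\in K^0(B)$, then $r(\xi)\in KO^{-n}(B)$ has complexification $\xi-\bar\xi$.

\subsubsection{}
For $1\le k\le\infty$ we set
$$U_k(B)=U^{-n}_k(B):=\{x\in KO^{-n}(B)\mid x_\C\in K^{-n}_k(B),\ x\text{ vanishes at every point}\}\ .$$
The last condition is automatic unless $n\equiv1,2\ (8)$. In these two cases it removes the natural direct summand $H^0(B,\Z/2)$ from the group considered in \cite{BS}.

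\begin{definition}
An \emph{invariant on $U_k$} of degree $m$ is a natural transformation of set-valued functors $U_k\to H^m(\cdot,\R/\Z)$. We let $S$ be the graded group of invariants on $U_\infty$ of positive degree, and $S_k\subset S$ the subgroup of those which extend to $U_k$. With $\Z/2$ in place of $\R/\Z$ we obtain \emph{mod $2$ invariants} and the groups $\bar S_k\subset\bar S$.
\end{definition}

Thus $S_1\subset S_2\subset\dots\subset S_\infty=S$, and $S_1$ consists of the restrictions of ordinary characteristic classes.

\subsubsection{}\label{unique}
An invariant on $U_k$ of degree $m<k$ is determined by its restriction to $U_\infty$. Indeed, $H^m(B,\R/\Z)$ injects into the cohomology of the $m$-skeleton, and there $x_\C$ vanishes (compare \cite[Subsection 4.3]{BS}). In degrees $m\ge k$ extensions need not be unique, and we only study their existence.

\subsection{The classifying spaces}

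\subsubsection{}
Consider Bott's exact sequence
$$K^{1-n}(B)\xrightarrow{r}KO^{1-n}(B)\xrightarrow{\eta}KO^{-n}(B)\to K^{-n}(B)\ .$$
Let $G\xrightarrow{r}F\xrightarrow{\eta}E$ be the base point components of the classifying spaces of the first three terms.
$$\begin{array}{c|cccccccc}
n\bmod 8&0&1&2&3&4&5&6&7\\\hline
G&U&BU&U&BU&U&BU&U&BU\\
F&U/O&BO&SO&SO/U&U/Sp&BSp&Sp&Sp/U\\
E&BO&SO&SO/U&U/Sp&BSp&Sp&Sp/U&U/O
\end{array}$$
We have $U_1(B)=[B,E]$ and
\begin{equation}\label{quot}
U_\infty(B)=[B,F]/r_*[B,G]\ .
\end{equation}
In particular, an invariant on $U_\infty$ is determined by a cohomology class of $F$, with which we identify it. For $n\equiv1,2,6\ (8)$ the sequence $G\to F\to E$ is the fibration induced from the path fibration by complexification $E\to BG$.

\subsubsection{}\label{facts}
We use the following classical facts, see \cite{Ca} and \cite[Appendix B]{BS}.
\begin{enumerate}
\item[(a)] Among these spaces only $U/O$, $BO$ and $SO$ have torsion in their (co)homology. It is killed by $2$, so $\rho$ is injective on it.
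\item[(b)] We have $H^*(BSp)=\Z[q_1,q_2,\dots]$, where $q_j$ is the class $c_{2j}$ of the underlying complex bundle. The ring $H^*(Sp)$ is exterior on the primitive classes $y_j:=\Omega q_j$. On $BU$ the class $q_j$ becomes $\sum_\nu(-1)^\nu c_\nu c_{2j-\nu}$, and $H^*(Sp/U)=H^*(BU)/(q_1,q_2,\dots)$. Complexification $Sp/U\to BU$ classifies the tautological bundle and is a principal $Sp$-fibration.
\item[(c)] The Pontrjagin rings $H_*(Sp)$ and $H_*(U/O)/\tors$ are exterior, and $H_*(Sp/U)$ is polynomial.
\item[(d)] In mod $2$ cohomology, $\eta^*$ is surjective for $n\equiv0,7$. The map $r^*$ is surjective for $n\equiv1,2$ and injective for $n\equiv3,4,5$.
\item[(e)] For $n\equiv1,2$ the map $r_*\colon H_*(G)\to H_*(F)/\tors$ is surjective.
\item[(f)] For $n\in\{1,2\}$ and odd $b\ge1$ there is a class $e_b\in H^{2b+2-n}(E)$ with
\begin{equation}\label{eb}
2e_b(x)=(\Omega c_{b+1})(x_\C)\quad(n=1)\ ,\qquad 2e_b(x)=s_b(x_\C)\quad(n=2)\ .
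\end{equation}
The Hopf algebra $\cH:=(H^*(E)/\tors)\otimes\Z/2$ is exterior ($n=1$) or polynomial ($n=2$) on the primitive elements $e_b$.
\end{enumerate}
The first equation of \eqref{eb} needs no torsion correction, since its right-hand side reduces mod $2$ to $\Omega(w_{b+1}^2)=0$. By (a), $\cH$ is the homology of $H^*(E,\Z/2)$ with respect to $\Sq^1$.

\subsection{The results}

\subsubsection{}
The theorem of Bunke and Schick says that $d^{-6}_{B,4j-1}$ restricts to $l_*y_j$ on $U_\infty^{-6}$. Our first result gives its optimal domains.

\begin{theorem}\label{sharp}
Let $j\ge1$ and $1\le k\le4j$. The transformation $d^{-6}_{B,4j-1}$ extends
\begin{enumerate}
\item to an invariant on $U^{-6}_k$ if and only if $k>2\alpha(j)$;
\item to an additive invariant on $U^{-6}_k$ if and only if $k>2\alpha(j-1)+2$.
\end{enumerate}
\end{theorem}

\subsubsection{}
For $n\in\{1,2\}$ put $\kappa(1):=1$ and $\kappa(b):=\alpha(b)+1$ for odd $b\ge3$. We define the ideal
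$$J_k:=\bigl(e_b\mid 2\kappa(b)+2-n<k\bigr)\subset\cH\ .$$

\begin{theorem}\label{main}
Let $0\le n\le7$ and $1\le k\le\infty$.
\begin{enumerate}
\item If $n=3,4,5$, then $S=0$.
\item If $n=0,7$, then $S_k=S_1=l_*H^{>0}(F,\Z/2)$.
\item If $n=6$, then $S_k$ is the $\Z/2$-vector space with the following basis: the classes $l_*y_j$ with $2\alpha(j)<k$, and the classes $l_*(y_{j_1}\cdots y_{j_s})$ with $s\ge2$, $j_1<\dots<j_s$ and $2\alpha(j_\nu-1)+2<k$ for all $\nu$.
\item If $n=1,2$, then $\rho\beta$ induces an exact sequence
$$0\to S_1\to S_k\xrightarrow{\Theta}J_k^2\to0\ ,$$
where $\Theta$ raises the degree by one. Here $S_1=l_*\eta^*H^{>0}(E,\Z/2)$, which is zero for $n=2$.
\item If $n\ne6$, then $\bar S_k=\bar S_1$. If $n=6$, then $\bar S_k$ is the part of positive degree of the exterior algebra on the $y_j$ with $2\alpha(j-1)+2<k$.
\end{enumerate}
\end{theorem}

In particular, every invariant of degree $m$ extends to $U_{m+1}$. By \ref{unique} the theorem therefore lists all natural transformations $U_{m+1}^{-n}\to H^m(\cdot,\R/\Z)$ for $m>0$.

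\subsection{A homological description}\label{homological}

\subsubsection{}
Let $C_m(k)$ be the abelian group generated by symbols $[x,h]$ with $x\in U_k(B)$ and $h\in H_m(B)$. The relations are additivity in $h$ and $[f^*x,h]=[x,f_*h]$. Since $H^m(B,\R/\Z)={\tt Hom}(H_m(B),\R/\Z)$, an invariant on $U_k$ of degree $m$ is the same as a homomorphism $C_m(k)\to\R/\Z$.

The external sum $\boxplus$ makes $C_*(k)$ a graded commutative ring,
$$[x,h]\cdot[x',h']:=[x\boxplus x',h\times h']\ .$$
The natural maps $C_*(k')\to C_*(k)$ for $k'\ge k$ are ring homomorphisms. By \eqref{quot}, $C_*(\infty)$ is the coequalizer of the maps $H_*(G\times F)\rightrightarrows H_*(F)$ induced by the action and the projection. As $H_*(G)$ is free, it is the quotient of $H_*(F)$ by the ideal generated by $r_*H_{>0}(G)$.

\begin{lem}\label{Cinfty}
If $n=3,4,5$, then $C_{>0}(\infty)=0$. If $n=0,6,7$, then $C_{>0}(\infty)=H_{>0}(F)/2$.
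\end{lem}
\begin{proof}
The doubling map $[2]\colon F\to F$ factors over $r$. Hence $r_*$ is surjective modulo every odd prime. For $n=3,4,5$ it is also surjective mod $2$ by (d), and therefore integrally.

Let $n=0,6,7$. Then $r_*$ vanishes mod $2$ in positive degrees. For $n=0,7$ this follows from (d), since $\eta\circ r$ is null-homotopic. For $n=6$ it follows from $r^*y_j=\pm2\,\Omega c_{2j}$. So our ideal is contained in $2H_{>0}(F)$.

For $h\in H_{>0}(F)$ we can thus write $[2]_*h=2h'$, and $2h'$ belongs to the ideal. In $H_*(F)/\tors$ we have $[2]_*h\equiv2h$ modulo decomposables. By (c) the group of indecomposables is torsion-free, so $h'\equiv h$. Hence the classes $h'$ and the torsion classes generate the ring $H_*(F)$. All of them are killed by $2$ in $C_*(\infty)$.
\end{proof}

\subsubsection{}
The lemma gives assertion (1) of Theorem \ref{main}. For $n=0,6,7$ it shows that $S$ is the subgroup of $H^{>0}(F,\R/\Z)$ killed by $2$, which is the image of $l_*$. Together with (d) this gives (2).

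A mod $2$ invariant of positive degree is annihilated by $r^*$. So (d) also gives (5) for $n=0,3,4,5,7$. For $n=6$ every class in $H^{>0}(Sp,\Z/2)$ is a mod $2$ invariant, since $r_*$ vanishes mod $2$ in positive degrees.

\section{Extendibility in dimension six}

In this section $n=6$.

\subsection{An extension by flat Deligne classes}

\subsubsection{}
We use smooth Deligne cohomology $H^*_{Del}$ with its product \cite{ChS}. Its flat classes of degree $m$ form the group $H^{m-1}(\cdot,\R/\Z)$. A form $\gamma$ defines a class $\hat a(\gamma)$, and $\hat a(\gamma)\hat u=\hat a(\gamma\wedge\omega)$ if $\hat u$ has curvature $\omega$. The image of $\hat a$ is divisible. Therefore a Deligne class is divisible by $2$ as soon as its underlying integral class is.

\subsubsection{}
Write $2j=2^ib$ with $b$ odd. We define
$$\mu_0:=2\ ,\qquad \mu_m:=-\sum_{\nu<m}2^{\nu-m}\mu_\nu^{2^{m-\nu}}\ .$$
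By induction every summand is an even integer. Equation \eqref{ghost} shows inductively that
$$\theta:=v_{2j}-\mu_i(s_b/2)^{2^i}\in H^{4j}(BU,\Q)$$
lies in the ideal $(s_2,s_4,\dots)=(q_1,q_2,\dots)$. Modulo decomposables we have $\theta\equiv\pm b\,c_{2j}$ and $q_j\equiv2c_{2j}$. Hence
\begin{equation}\label{theta}
\theta=\pm\frac b2q_j+\sum_{\nu<j}\theta_\nu q_\nu
\end{equation}
with rational classes $\theta_\nu$ of positive degree.

\subsubsection{}
Let $V$ be the tautological bundle on $Sp(N)/U(N)$ with its invariant connection $\nabla$. The forms $q_\nu(\nabla)$ are invariant and exact on a compact symmetric space, so they vanish.

Let $x\in KO^{-6}(B)$ be such that $s_b(x_\C)$ is divisible by $2$. Represent $x$ by a smooth map $f\colon B\to Sp(N)/U(N)$. Let $\hat v_{2j}$ and $\hat s_b$ be the Cheeger--Simons classes of $f^*(V,\nabla)$. Choose $\hat t$ with $2\hat t=\hat s_b$, and put
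\begin{equation}\label{delta}
\delta_j(x):=\hat v_{2j}-\mu_i\,\hat t^{\,2^i}\in H^{4j}_{Del}(B)\ .
\end{equation}

\begin{prop}\label{flat}
The class $\delta_j(x)$ is flat, independent of the choices and natural. On $U_\infty$ it equals $l_*y_j$. It is defined on $U_k$ if $k>2\alpha(j)$.
\end{prop}
\begin{proof}
Its curvature is $f^*\theta(\nabla)=0$. Two choices of $\hat t$ differ by a class killed by $2$, and $\mu_i$ is even, so they give the same result. Increasing $N$ adds a trivial summand to $f^*(V,\nabla)$. A homotopy of $f$ gives a flat class on $[0,1]\times B$, and its restrictions to the two ends agree. Naturality follows.

Let $x\in U_\infty(B)$. We can assume that $f$ lifts to $g\colon B\to Sp(N)$, and this gives a frame of $f^*V$. For $u\in H^{>0}(BU,\Q)$ let $\tau(u)$ be the Chern--Simons form in this frame, modulo exact forms. We have $\tau(uu')=\tau(u)\wedge f^*u'(\nabla)$, and $\hat u=\hat a(\tau(u))$ if $u$ is integral \cite{ChSi,ChS}. With the choice $\hat t=\hat a(\tau(s_b)/2)$, equation \eqref{theta} gives
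$$\delta_j(x)=\hat a(\tau(\theta))=\hat a\Bigl(\pm\frac b2\tau(q_j)\Bigr)\ .$$
Now $\tau(q_j)$ is the Chern--Simons form of $c_{2j}$ for $f^*(V\oplus\bar V)=B\times\C^{2N}$ in the frame $g$. The corresponding form in the constant frame is pulled back from a closed odd form on $Sp(N)/U(N)$, and so it is exact. The difference of the two forms represents $\pm g^*y_j$. Since $b$ is odd, we get $\delta_j(x)=g^*l_*y_j$.

Finally, if $k>2\alpha(j)$, then $x_\C\in K^0_{2p}(B)$ with $p=\alpha(j)+1=\alpha(b-1)+2$. By Proposition \ref{div} the class $s_b(x_\C)=v_b(x_\C)$ is divisible by $2$.
\end{proof}

\subsection{The formula for a geometric family}

\subsubsection{}
This subsection is not needed for the two theorems. Let $\cE$ be a family over a compact manifold $B$, of fiber dimension $6$ mod $8$ and with a real twisting bundle. It defines a class $[\cE]\in\hat K^0(B)$ in differential $K$-theory, whose curvature is the local index form. If $\cE$ is tamed, then $[\cE]=\pm\hat a(\gamma)$, where $\gamma$ is the eta form \cite{BS2}. The natural Chern classes $\hat c_m\colon\hat K^0\to H^{2m}_{Del}$ of \cite{Bu2} extend those of Cheeger and Simons. As polynomials in them we obtain $\hat v_{2j}([\cE])$ and $\hat s_b([\cE])$.

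\begin{prop}\label{analytic}
If $2\hat t=\hat s_b([\cE])$, then $\delta_j(\ind_\R(\cE))=\hat v_{2j}([\cE])-\mu_i\,\hat t^{\,2^i}$.
\end{prop}
\begin{proof}
Consider the classes $\hat\xi\in\hat K^0(B)$ whose curvature lies in degrees $2$ mod $4$ and for which $s_b$ is divisible by $2$. The class $[\cE]$ is among them by \cite[Subsection 2.1]{BS}. Formula \eqref{delta} defines a natural flat class $D(\hat\xi)$. If $\gamma$ lies in degrees $1$ mod $4$, then $D(\hat\xi+\hat a(\gamma))=D(\hat\xi)$, as one sees from the class $\hat\xi+\hat a(s\gamma)$ on $[0,1]\times B$.

We use two results of \cite[Subsection 3.1]{BS}. Every class in $KO^{-6}$ is the real index of a family. A family with vanishing real index has a real taming, whose eta form vanishes in degrees $3$ mod $4$.

Choose a family $\cE_0$ over $Sp(N)/U(N)$ with the tautological real index. Then $[\cE_0]=[V,\nabla]-N+\hat a(\gamma_0)$. The components of $\gamma_0$ of degree $3$ mod $4$ are closed, hence exact, and can be omitted. If $f$ classifies $\ind_\R(\cE)$, then $\cE\sqcup f^*\cE_0^{op}$ has a real taming. Thus $[\cE]=f^*[V,\nabla]-N+\hat a(\gamma)$ with $\gamma$ in degrees $1$ mod $4$, and the assertion follows.
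\end{proof}

For example, $\delta_1(\ind_\R(\cE))=2\hat t^{\,2}-\hat c_2([\cE])$, where $2\hat t=\hat c_1([\cE])$.

\subsection{An additive extension}

\subsubsection{}
In this subsection the coefficients are $\Z/2$. We use Steenrod's functional square \cite{Ste}. Let $Z$ be a space whose cohomology lies in even degrees and in which all classes of positive degree have square zero. By (b), $Sp/U$ and $Sp/U\times Sp/U$ are examples.

Let $f\colon B\to Z$, and let $u\in H^{2j}(Z)$ satisfy $f^*u=0$. Lift $u$ to a class $\tilde u\in H^{2j}(Z,B)$ of the mapping cylinder. There is a unique $\psi_f(u)\in H^{4j-1}(B)$ with
$$\partial\psi_f(u)=\tilde u^2\ .$$
It does not depend on the lift, because products with classes in the image of $\partial$ vanish. It is natural in $B$ and $Z$, hence homotopy invariant, and it is additive in $u$. If $u'$ has positive degree, then $(\tilde uu')^2=0$, so $\psi_f(uu')=0$.

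\begin{prop}\label{additive}
If $k>2\alpha(j-1)+2$, then $y_j$ extends to an additive mod $2$ invariant on $U_k$.
\end{prop}
\begin{proof}
Let $x\in U_k(B)$, considered as a map to $Sp/U$, and let $b$ be the odd part of $j$. By Proposition \ref{div} the classes $v_b,v_{2b},\dots,v_j$ pull back to zero. We can thus form $\psi_x(v_j)$. The sum formula in \ref{witt} and the rules above give $\psi_{x+x'}(v_j)=\psi_x(v_j)+\psi_{x'}(v_j)$.

Now let $x$ be the inclusion of the fiber of $Sp\to Sp/U\to BU$. We take for $\tilde v_j$ the pull-back of $v_j\in\tilde H^*(BU)$. Write $v_j$ as a polynomial in the Chern classes. Since $q_\nu=c_\nu^2$ mod $2$, the class $v_j^2$ comes from the same polynomial in the $q_\nu\in H^*(BSp)$. This polynomial is $q_j$ modulo decomposables. By \eqref{trans} we have $\tilde v_j^2=\partial y_j$.
\end{proof}

\subsection{Examples which obstruct extensions}

\subsubsection{}
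Let $T$ be connected and $\xi\in K^0_{2p}(T)$. We pull back $Sp/U\to BU$ along $\xi$ and obtain a principal fibration
$$Sp\xrightarrow{\iota}P(\xi)\to T\ .$$
Its total space carries a class $x\in U_{2p}(P(\xi))$. The class $x_\C$ is the pull-back of $\xi$, and $\iota^*x$ is the universal element of $U_\infty(Sp)$. We call $h\in H_{4j-1}(Sp)$ a \emph{generator} if $\langle y_j,h\rangle$ is odd.

\begin{lem}\label{dies}
Let $p=\alpha(j)$, and let $\xi$ be the external sum of $j$ copies of $\xi_p$ on $T=(T_p)^j$. There is a generator $h\in H_{4j-1}(Sp)$ with $\iota_*h=0$.
\end{lem}
\begin{proof}
Put $P=P(\xi)$ and $\Lambda=\Lambda_\Z(y_1,y_2,\dots)$. Gugenheim and May \cite[Example 2.2]{GM} resolve $\Z$ over the cochain algebra $C^*(BSp)$ by $\Lambda\otimes C^*(BSp)$. The differential is the Koszul differential for cocycles representing the $q_\nu$, plus terms whose coefficients are iterated $\cup_1$-products. For the classifying space $T$ of a torus they construct a quasi-isomorphism of differential algebras $C^*(T)\to H^*(T)$ which annihilates $\cup_1$-products \cite[Theorem 4.1]{GM}.

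We apply the Eilenberg--Moore theorem to $T$ and to its base point. It follows that $C^*(P)\to C^*(Sp)$, as a map of complexes, is quasi-isomorphic to the augmentation
$$\Lambda\otimes H^*(T)\to\Lambda\ ,\qquad dy_\nu=q_\nu(\xi)\ ,$$
of the Koszul complex. Here $y_\nu\in\Lambda$ corresponds to $\pm\Omega q_\nu$. Thus $H^*(P,Sp)$ is the cohomology of $\Lambda\otimes\tilde H^*(T)$, and $\partial y_j$ is represented by $\pm1\otimes q_j(\xi)$.

Let $\zeta$ be a primitive $2j$-th root of unity. Define a ring homomorphism
$$\chi\colon H^*(T)\to H^*(T_p)\otimes\Z[\zeta]$$
by sending the generator $t_\nu$ of the $a$-th factor to $\zeta^at_\nu$, for $a=1,\dots,j$. Then $\chi(s_{2m}(\xi))=0$ for $0<m<j$, and $\chi(s_{2j}(\xi))=j\,s_{2j}(\xi_p)$. Newton's identities for $\xi+\bar\xi$ give
$$\chi(q_m(\xi))=0\quad(0<m<j)\ ,\qquad\chi(q_j(\xi))=-s_{2j}(\xi_p)\ .$$
Since $\alpha(2j)=p$, some monomial has an odd coefficient in $s_{2j}(\xi_p)$, see \ref{test}. We take the coefficient of this monomial and apply an additive map $\Z[\zeta]\to\Z$ with $1\mapsto1$. This gives a homomorphism $H^{4j}(T)\to\Z$ which is odd on $q_j(\xi)$ and vanishes on the multiples of $q_1(\xi),\dots,q_{j-1}(\xi)$.

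Extend it by zero to the summands of $\Lambda\otimes\tilde H^*(T)$ of positive exterior degree. It then vanishes on coboundaries and induces a homomorphism $H^{4j}(P,Sp)\to\Z$ which is odd on $\partial y_j$. This is the evaluation on a class in $H_{4j}(P,Sp)$. We let $h$ be its boundary.
\end{proof}

\subsubsection{}
The second example is built from the Hopf map.

\begin{lem}\label{even}
Let $p=\alpha(j-1)+1$, and consider $\xi_p$ on the smash product $T=(\CP^\infty)^{\wedge p}$. There is a generator $h\in H_{4j-1}(Sp)$ such that $\iota_*h$ is divisible by $2$ in $H_{4j-1}(P(\xi_p))$. Every additive invariant on $U_{2p}$ of degree $4j-1$ vanishes on $h$.
\end{lem}
\begin{proof}
Let $X=(\RP^\infty)^{p-1}$ and $\lambda=\prod_\nu(\ell_\nu-1)\in KO^0(X)$, where the $\ell_\nu$ are the tautological line bundles. Then $\lambda_\C$ is the pull-back of $\xi_{p-1}$ under the map $X\to T_{p-1}$, which is injective in mod $2$ cohomology.

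Let $x_0\in KO^{-6}(S^2)$ and $\sigma\in KO^{-5}(S^3)$ be given by $Sp(1)/U(1)\subset Sp/U$ and $Sp(1)\subset Sp$. For the Hopf map $\pi$ we have $\pi^*x_0=\eta\sigma$. The complexification of $x_0\times\lambda$ is the pull-back of $\xi_p$ under $S^2\times X\to T$. Hence this map has a lift $\phi\colon S^2\times X\to P(\xi_p)$ with $\phi^*x=x_0\times\lambda$.

The composition $S^3\times X\to T$ is null-homotopic, since $S^3\to\CP^\infty$ is. So $\phi\circ(\pi\times1)\simeq\iota\circ g$ for some $g\colon S^3\times X\to Sp$. As $y_j$ is a mod $2$ invariant, we have $g^*y_j\equiv y_j(\sigma\times\lambda)$ mod $2$.

The class $y_j(\sigma\times\lambda)$ is obtained by pull-back and desuspension from $c_{2j}(\sigma_\C\times\xi_{p-1})$ on $S^4\wedge(T_{p-1})_+$. This space has torsion-free cohomology with trivial products, and $s_2(\sigma_\C)$ is twice a generator $o$ of $H^4(S^4)$. Therefore
$$c_{2j}(\sigma_\C\times\xi_{p-1})=\pm\frac1{2j}s_{2j}(\sigma_\C\times\xi_{p-1})=\pm(2j-1)\,o\times s_{2j-2}(\xi_{p-1})\ .$$
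By \ref{test} this is non-zero mod $2$, because $\alpha(2j-2)=p-1$. So there is $h_0\in H_{4j-4}(X,\Z/2)$ such that $y_j$ is non-zero on $g_*([S^3]\times h_0)$. Let $h$ be an integral lift of the latter class. Since $\pi_*[S^3]=0$, the class $\iota_*h$ vanishes mod $2$.

Let $z$ be an additive invariant on $U_{2p}$ of degree $4j-1$. The class $2x=r(x_\C)$ is pulled back from $r(\xi_p)\in U_{2p}(T)$, and $T$ has only even cells. Hence $2z(x)=z(2x)=0$, and $z(x)$ vanishes on $\iota_*h$.
\end{proof}

\subsection{Proof of the theorems in dimension six}

\subsubsection{}
By \ref{unique}, an extension of $l_*y_j$ to $U_k$ with $k\le4j$ agrees with $d^{-6}_{B,4j-1}$ on $U_{4j}$. So Propositions \ref{flat} and \ref{additive} provide the extensions asserted in Theorem \ref{sharp}. The class $l_*y_j$ takes the value $\frac12$ on every generator. By Lemma \ref{dies} it does not extend to $U_{2\alpha(j)}$. By Lemma \ref{even} it does not extend additively to $U_{2\alpha(j-1)+2}$. The same follows for all smaller $k$. This proves Theorem \ref{sharp}.\qed

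\subsubsection{}
Fix $k$, and put
$$A:=\{j\mid2\alpha(j-1)+2<k\}\ \subset\ A':=\{j\mid2\alpha(j)<k\}\ .$$
The classes listed in (3) and (5) of Theorem \ref{main} extend to $U_k$ by Propositions \ref{flat} and \ref{additive}. They are linearly independent, since $l_*$ is injective for $Sp$. It remains to bound the dimensions from above.

For each $j$ choose a generator $h_j\in H_{4j-1}(Sp)$. By Lemmas \ref{dies} and \ref{even} we can arrange that its image in $C_*(k)$ is zero if $j\notin A'$, and divisible by $2$ if $j\notin A$. The square-free monomials of positive degree in the $h_j$ form a basis of $C_{>0}(\infty)=H_{>0}(Sp)/2$. If $j\notin A$, then $h_jh_{j'}=0$ in $C_*(k)$ for all $j'$, because $2h_{j'}=0$.

So the image of $C_{>0}(\infty)$ in $C_*(k)$ is spanned by the monomials with indices in $A$ and by the $h_j$ with $j\in A'\setminus A$. Every element of $S_k$ factors over this image. This gives the required bound in each degree and proves (3).

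An element of $\bar S_k$ factors over $C_*(k)/2$. It therefore vanishes on all monomials with an index outside $A$. This proves (5) for $n=6$.\qed

\section{Linking invariants in dimensions one and two}

In this section $n\in\{1,2\}$.

\subsection{The map $\Theta$}

\subsubsection{}
The following lemma completes the proof of Theorem \ref{main}(5).

\begin{lem}\label{modtwo}
Every mod $2$ invariant $\phi$ on $U_k$ is of the form $x\mapsto f(x)$ for a unique $f\in H^*(E,\Z/2)$.
\end{lem}
\begin{proof}
We use $\Z/2$-coefficients. By (d) the Leray--Hirsch theorem applies to $F\to E$ and its pull-backs. So $H^*(F)$ is free over $H^*(E)$ with $1$ as a basis element, and $H^*(F\times_EF)=H^*(F)\otimes_{H^*(E)}H^*(F)$. The class in $H^*(F)$ defined by $\phi$ has equal pull-backs under the two projections of $F\times_EF$. It therefore comes from a unique $f\in H^*(E)$.

For $x\in U_k(B)$, the classes $\phi(x)$ and $f(x)$ agree on $B\times_EF$, where $x_\C$ vanishes. The map $H^*(B)\to H^*(B\times_EF)$ is injective, so they agree on $B$.
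\end{proof}

\subsubsection{}
For an invariant $z$ on $U_k$, let $f_z\in H^*(E,\Z/2)$ be the class which represents $\rho\beta z$. It depends only on the restriction of $z$ to $U_\infty$, and $\Sq^1f_z=0$. We define $\Theta(z):=[f_z]\in\cH$.

\begin{lem}\label{kernel}
The map $z\mapsto f_z$ is injective on $S$. The kernel of $\Theta\colon S\to\cH$ is $S_1=l_*\eta^*H^{>0}(E,\Z/2)$, and it is zero for $n=2$.
\end{lem}
\begin{proof}
If $f_z=0$, then the torsion class $\beta z\in H^*(F)$ vanishes by (a). So $z$ vanishes on the torsion of $H_*(F)$. It also vanishes on $r_*H_{>0}(G)$, and (e) gives $z=0$.

If $z\in S_1$, then $f_z$ is the reduction of a torsion class of $E$, so $\Theta(z)=0$. Conversely, if $f_z=\Sq^1g$, then $z=l_*\eta^*g$ by injectivity. For $n=2$ the operation $\Sq^1$ vanishes on $E$.
\end{proof}

\subsection{Construction of the invariants}

\subsubsection{}
Let $u=\Sq^1a$ and $u'=\Sq^1a'$ be mod $2$ classes on $B$. Since $l_*\Sq^1(aa')=0$, we can define
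$$\lk(u,u'):=l_*(au')=l_*(ua')\ .$$
The two expressions show that this depends on neither $a$ nor $a'$. It is a form of the classical linking product of torsion classes, and $\rho\beta\,\lk(u,u')=uu'$.

\begin{prop}\label{exist}
If $e_b\in J_k$ and $x\in U_k(B)$, then $\rho e_b(x)$ lies in the image of $\Sq^1$. We have $J_k^2\subset\Theta(S_k)$.
\end{prop}
\begin{proof}
We first show that $2e_b(x)$ is divisible by $4$, using \eqref{eb}.

Let $n=2$. Then $x_\C\in K^0_{2p}(B)$ with $p=\kappa(b)+1$. If $b=1$, then $s_1(x_\C)=0$. Otherwise $p-1-\alpha(b-1)=2$, and Proposition \ref{div} applies to $v_b=s_b$.

Let $n=1$. Then $x_\C$ defines a class in $K^0_{2p}(\Sigma B_+)$ with $p=\kappa(b)+2$, and $2e_b(x)$ is the desuspension of its Chern class $c_{b+1}$. If $b=1$, this class is zero. Otherwise $p-1-\alpha(b)=2$, so $v_{b+1}$ is divisible by $4$. On a suspension $v_{b+1}$ is an odd multiple of $c_{b+1}$, so $c_{b+1}$ is divisible by $4$ as well.

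Write $2e_b(x)=4t$. Then $e_b(x)-2t$ is killed by $2$, and the first assertion follows. For $e_b,e_{b'}\in J_k$ and $g\in H^*(E)$ we now obtain the invariant
$$x\mapsto\lk(e_b(x),e_{b'}(x))\cup g(x)$$
on $U_k$. Its image under $\Theta$ is $e_be_{b'}g$.
\end{proof}

\subsubsection{}\label{tori}
Let $n=2$. For $\xi\in K^0(B)$ of rank zero we have
\begin{equation}\label{real}
e_b(r(\xi))=s_b(\xi)\ ,
\end{equation}
since twice this equation holds on the torsion-free space $BU$.

As an example let $\ell$ be the tautological line bundle on $\RP^3$, and $x=r(\ell_\C-1)\in U_\infty^{-2}(\RP^3)$. This is the real index of the trivial family of tori with the non-bounding spin structure, twisted by $\ell\oplus\R$. We have $\rho e_1(x)=w_1(\ell)^2$, so $\lk(e_1(x),e_1(x))=l_*w_1(\ell)^3\ne0$. In contrast, $d^{-2}_{\RP^3,3}(x)=0$ by \cite{BS}.

\subsection{Completeness}

\subsubsection{}
We first treat $k=\infty$. Note that $J_\infty$ is the augmentation ideal of $\cH$.

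\begin{lem}\label{infty}
We have $\Theta(S)=J_\infty^2$.
\end{lem}
\begin{proof}
Suppose not. By Proposition \ref{exist}, and after subtracting a class $l_*\eta^*g$, we find $z\in S$ with $f_z=\rho e_b$ for some $b$. The classes $\beta z$ and $\eta^*e_b$ on $F$ are torsion and have the same reduction, so they are equal.

Since $z$ vanishes on the fiber $G$, it has a lift $\tilde z\in H^*(F,G;\R/\Z)$. Let $\tilde e\in H^*(F,G)$ be the pull-back of $e_b$. Then $\tilde e-\beta\tilde z=\partial u$ for some $u\in H^*(G)$. By \eqref{eb} and \eqref{trans} we have $2\tilde e=\partial w$, where
$$w=\pm\Omega^2c_{b+1}=\pm s_b\quad(n=1)\ ,\qquad w=\pm\Omega s_b=\pm b\,\Omega c_b\quad(n=2)\ .$$
Thus $w-2u$ is rationally the restriction of a class on $F$. For $n=1$ its degree is $2$ mod $4$, so that class is zero. For $n=2$ its degree is $1$ mod $4$, so that class is decomposable. In both cases $w$ would be divisible by $2$ modulo decomposables. This contradicts the fact that $b$ is odd.
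\end{proof}

\subsubsection{}
For finite $k$ we need examples. They use the homotopy fiber $Y$ of $2c_2\colon BSU\to K(\Z,4)$ and its tautological class $\xi_Y\in K^0_4(Y)$.

\begin{lem}\label{Y}
If $\alpha(m)\ge2$, then $s_m(\xi_Y)$ is odd on some class in $H_{2m}(Y)$.
\end{lem}
\begin{proof}
Consider the fibration $K(\Z,3)\to Y\to BSU$. The class $c_2\in H^4(Y)$ has order $2$. So there is $a_0\in H^3(Y,\Z/2)$ with $\Sq^1a_0=c_2$ which restricts to the generator on the fiber. Put $a_\nu:=\Sq^{2^\nu}a_{\nu-1}$. Then $\Sq^1a_\nu=a_{\nu-1}^2$ for $\nu\ge1$.

By Serre's theorem the $a_\nu$ restrict to polynomial generators of $H^*(K(\Z,3),\Z/2)$. The Leray--Hirsch theorem gives
$$H^*(Y,\Z/2)=\Z/2[c_2,c_3,\dots,a_0,a_1,\dots]\ .$$
With the differential $\Sq^1$, this is the Koszul complex of the regular sequence $c_2,a_0^2,a_1^2,\dots$ over the subring generated by the $c_\nu$ and the $a_\nu^2$. Its homology $\Z/2[c_3,c_4,\dots]$ lies in even degrees. The Bockstein spectral sequence therefore collapses, and
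$$(H^*(Y)/\tors)\otimes\Z/2=\Z/2[c_3,c_4,\dots]\ .$$
Write $m=2^ib$ with $b\ge3$ odd. In this ring $s_m=s_b^{2^i}$, and $s_b\equiv c_b$ modulo decomposables. So $s_m$ is non-zero there.
\end{proof}

\begin{lem}\label{nonzero}
Let $e_b\notin J_k$. Let $i\ge0$, with $i=0$ if $n=1$. There are $x\in U_k(B)$ and $h\in H_*(B)$ such that $\langle e_b(x)^{2^i},h\rangle$ is odd.
\end{lem}
\begin{proof}
Let $n=2$. We may assume $k=2\kappa(b)$. We shall take $x=r(\xi)$. By \eqref{real} we have $e_b(x)^{2^i}\equiv s_m(\xi)$ mod $2$, where $m=2^ib$. For $b=1$ the class $\xi=\xi_1$ works.

Otherwise $p:=\alpha(b)\ge2$, and we put $\xi:=\xi_Y\times\xi_{p-2}$ on $Y\times T_{p-2}$. The classes $2\xi_Y$ and $\xi_Y-\bar\xi_Y$ have vanishing $c_1$ and $c_2$, so they lie in $K_6^0(Y)$. Moreover $\bar\xi_{p-2}\equiv\pm\xi_{p-2}$ modulo $K^0_{2p-2}$. It follows that $x_\C=\xi-\bar\xi\in K^0_{2p+2}$, that is, $x\in U_k$.

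Split the binary digits of $m$ so that $m=m_0+m_1$ with $\alpha(m_0)=2$ and $\alpha(m_1)=p-2$. Then $\binom m{m_0}$ is odd. By Lemma \ref{Y} and \ref{test} there are integral classes $h_0$ and $h_1$ on which $s_{m_0}(\xi_Y)$ and $s_{m_1}(\xi_{p-2})$ are odd. Then $s_m(\xi)$ is odd on $h=h_0\times h_1$.

For $n=1$ we suspend the class just constructed for $i=0$. This gives an element of $U^{-1}_{2\kappa(b)+1}(\Sigma B_+)$. By \eqref{eb} and $\Omega^2c_{b+1}=\pm s_b$, its class $e_b$ is rationally the suspension of $\pm e_b(x)$. So it is odd on the suspension of $h$.
\end{proof}

\subsubsection{}
With Lemma \ref{kernel} and Proposition \ref{exist}, the next result completes the proof of Theorem \ref{main}.

\begin{prop}
We have $\Theta(S_k)\subset J_k^2$.
\end{prop}
\begin{proof}
A pair $x\in U_k(B)$, $h\in H_*(B)$ defines a functional $\lambda_{x,h}\colon\cH\to\Z/2$ by evaluation. Let $I\subset\cH$ be the common kernel of these functionals. It is the intersection of the kernels of the ring homomorphisms $\cH\to(H^*(B)/\tors)\otimes\Z/2$, and hence an ideal. It is also a coideal, because $\lambda_{x,h}\lambda_{x',h'}=\lambda_{x\boxplus x',h\times h'}$ in the dual algebra.

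We claim that $I=J_k$. By Proposition \ref{exist} we have $J_k\subset I$. A non-zero element of lowest degree of the Hopf ideal $I/J_k$ would be primitive in $\cH/J_k$. The non-zero homogeneous primitives of $\cH/J_k$ are the $e_b^{2^i}$ with $e_b\notin J_k$, where $i=0$ if $n=1$. None of them lies in $I$, by Lemma \ref{nonzero}. This proves the claim.

Let $z$ be an invariant on $U_k$ and $f=\Theta(z)$. For $x$ and $h$ as above, the slant product
$$z'(y):=z(y\boxplus x)/h\ ,\qquad y\in U_\infty(B')\ ,$$
is an invariant on $U_\infty$ with $\Theta(z')=(1\otimes\lambda_{x,h})\Delta f$. If this element has degree at least $2$, it lies in $J_\infty^2$ by Lemma \ref{infty}. In degree $1$ it vanishes since $\cH^1=0$. In degree $0$ it vanishes since $\beta z(x)$ is torsion. Therefore
$$\Delta f\in J_\infty^2\otimes\cH+\cH\otimes J_k\ .$$
On the other hand,
$$\Delta f\equiv1\otimes f+\sum_be_b\otimes\frac{\partial f}{\partial e_b}\qquad\text{modulo }J_\infty^2\otimes\cH\ .$$
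So $f$ and all its first derivatives lie in $J_k$. As $J_k$ is generated by a subset of the variables, this means that $f\in J_k^2$.
\end{proof}

\appendix

\section{Divisibility of Chern classes}

\subsection{Newton classes and Witt classes}

\subsubsection{}\label{witt}
The Newton classes are additive. They satisfy $s_m\equiv\pm mc_m$ modulo decomposables, $s_{2m}\equiv s_m^2$ mod $2$, and
$$s_m(\xi\times\xi')=\sum_\nu\binom m\nu s_\nu(\xi)\times s_{m-\nu}(\xi')\ ,$$
where $s_0$ is the rank. For odd $b$ we define classes $v_{2^ib}$ on $BU$ by
\begin{equation}\label{ghost}
s_{2^ib}=\sum_{\nu=0}^i2^\nu\,v_{2^\nu b}^{2^{i-\nu}}\ .
\end{equation}
Such generators are classical, compare \cite{Hu}. They are the components of the $2$-typical Witt vector $\sum_t[t^b]$, where $t$ runs through the Chern roots. In particular they are integral, and $v_{2^ib}\equiv\pm b\,c_{2^ib}$ modulo decomposables.

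Let $m=2^ib$. By the addition law for Witt vectors, $v_m(\xi+\xi')-v_m(\xi)-v_m(\xi')$ is an integral polynomial without constant or linear terms in the $v_{2^\nu b}(\xi)$ and $v_{2^\nu b}(\xi')$ with $\nu<i$. Note also that $\alpha(m-1)=\alpha(b)+i-1$.

\subsubsection{}\label{test}
Let $T_p:=(\CP^\infty)^p$, with tautological line bundles $L_\nu$ and $t_\nu:=c_1(L_\nu)$. We use the standard classes (see e.g.\ \cite{Ko})
$$\xi_p:=\prod_{\nu=1}^p(L_\nu-1)\in K^0_{2p}(T_p)\ ,\qquad \xi_0:=1\ .$$
They satisfy
$$s_m(\xi_p)=\sum_{\substack{m_1+\dots+m_p=m\\m_\nu\ge1}}\frac{m!}{m_1!\cdots m_p!}\,t_1^{m_1}\cdots t_p^{m_p}\ .$$
The $2$-adic valuation of the displayed coefficient is $\sum_\nu\alpha(m_\nu)-\alpha(m)$. Hence $s_m(\xi_p)$ is divisible by $2^{p-\alpha(m)}$ if $p\ge\alpha(m)$. It is non-zero mod $2$ if $1\le p\le\alpha(m)$, and also if $p=m=0$.

\subsection{The connective covers of $BU$}

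\subsubsection{}
We use the following part of Stong's theorem \cite{St}. For $p\ge1$, the algebra $H^*(BU\langle2p\rangle,\Z/2)$ is generated by the classes which come from the bottom Postnikov section $K(\Z,2p)$, together with one class from $H^{2m}(BU,\Z/2)$ for each $m$ with $\alpha(m-1)\ge p$.

Let $R$ be the image of $H^*(BU\langle2p\rangle,\Z/2)$ in $H^*(BU\langle2p+2\rangle,\Z/2)$. It follows that $R$ is a quotient of $H^*(BU,\Z/2)$, and that it is generated by one class in each of these degrees $2m$.

\begin{lem}\label{detect}
An element of $R$ which vanishes on all external sums of copies of $\xi_{p+1}$ is zero.
\end{lem}
\begin{proof}
Let $R'$ be the quotient of $H^*(BU,\Z/2)$ by the classes which vanish on all these sums. It is a quotient of $R$. It is a Hopf algebra, since the collection of sums is closed under $\boxplus$, and it has no nilpotent elements. By Borel's structure theorem \cite[Theorem 7.11]{MM} it is a polynomial algebra.

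Restrict $\xi_{p+1}$ to $\CP^1\times T_p$, and let $t$ generate $H^2(\CP^1)$. All Chern classes become multiples of $t$, so their products vanish, and $c_m=\pm s_m/m=\pm t\times s_{m-1}(\xi_p)$. If $\alpha(m-1)\ge p$, this is non-zero mod $2$, so $c_m$ is indecomposable in $R'$. Thus $R'$ has a polynomial generator in each degree in which we listed a generator of $R$. By comparing dimensions we see that $R\to R'$ is an isomorphism.
\end{proof}

\begin{prop}\label{div}
Let $p>\alpha(m-1)$ and $\xi\in K^0_{2p}(B)$. Then $v_m(\xi)$ is divisible by $2^{p-1-\alpha(m-1)}$ in $H^{2m}(B)$.
\end{prop}
\begin{proof}
It suffices to treat $BU\langle2p\rangle$. We use induction on $p$, the case $p=\alpha(m-1)+1$ being trivial. Assume that $v_m=2^{p-1-\alpha(m-1)}u$ on $BU\langle2p\rangle$, and write $m=2^ib$ with $b$ odd.

On an external sum of copies of $\xi_{p+1}$, all $s_{2^\nu b}$ are divisible by $2^{p+1-\alpha(b)}$. By \eqref{ghost} and induction on $\nu$, so are the classes $2^\nu v_{2^\nu b}$. The cohomology is torsion-free there. Hence $v_m$ is divisible by $2^{p+1-\alpha(b)-i}=2^{p-\alpha(m-1)}$, and $u$ vanishes mod $2$. By Lemma \ref{detect} the pull-back of $u$ to $BU\langle2p+2\rangle$ vanishes mod $2$. This is the assertion for $p+1$.
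\end{proof}

\end{document}
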